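# Level repulsion and rare regions in the density of states of coupled chains with off-diagonal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integrated density of states $\mathcal N(\varepsilon)$ near zero energy for $N$ coupled chains with random hopping, at arbitrary disorder strength and without assuming isotropy among the chains. We treat all phases in which the zero-energy Lyapunov exponents are nonzero and take both signs, including every even $N$ without staggering. Let $\beta=1$ ($2$) for real (complex) hopping, and let $\kappa$ be a Griffiths exponent defined by the zero-energy transfer matrices. We prove that $\mathcal N\sim C\varepsilon^\kappa$ for $\kappa<\beta$, $\mathcal N\sim C\varepsilon^\beta\ln(1/\varepsilon)$ for $\kappa=\beta$, and $\mathcal N\sim C\varepsilon^\beta$ for $\kappa>\beta$. The logarithmic law proposed for even $N$ is therefore a borderline case. It fails generically even in the Gaussian model for which it was derived, where the pseudogap for $\beta=2$ can turn into a divergence.

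PACS numbers: 71.23.-k, 72.15.Rn, 02.50.-r

---

A chain with random hopping and no on-site disorder has a singular density of states (d.o.s.) $\rho(\varepsilon)$ at the band center [1]. When $N$ such chains are coupled, localization at zero energy depends on the parity of $N$ [2]. Brouwer, Mudry, and Furusaki [3] found a matching parity effect in the d.o.s. From a qualitative analysis of a Fokker-Planck equation, they obtained Dyson's singularity for odd $N$, and

$$\rho(\varepsilon)\propto\varepsilon^{\beta-1}\ln(1/\varepsilon),\qquad N\ \text{even}.\tag{1}$$

They argued that this form is fixed by symmetry. In particular, they found it insensitive to the parameter $\eta$ that measures the fluctuations of the determinant of the hopping matrices [4], except at $N=2$, $\eta=0$.

Equation (1) was later confirmed by an exact solution of the weak-disorder equation at $\eta=1$ [5], and by a solvable continuum model with staggering and a special type of anisotropy [6]. Nonuniversal power laws caused by rare regions (Griffiths effects) are known in such wires [7], and both Griffiths and random-matrix behavior have been discussed for chiral network models [8]. The rigorous results that we know concern models with $2\times2$ transfer matrices [9]. In this paper we find the asymptotics for general multichannel disorder, and with it the precise condition under which the law (1) holds.

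We study the equation

$$\varepsilon\psi_n=-t_n\psi_{n+1}-t_{n-1}^\dagger\psi_{n-1},\tag{2}$$

where the $t_n$ are invertible $N\times N$ matrices, real for $\beta=1$ and complex for $\beta=2$. The pairs $(t_{2j},t_{2j+1})$, called cells, are independent and identically distributed. Let $\mathcal N(\varepsilon)$ be the mean number of eigenvalues in $(0,\varepsilon)$ per site $n$, in the thermodynamic limit.

At zero energy $\psi_{2j+2}=g_j\psi_{2j}$, with $g_j=-t_{2j+1}^{-1}t_{2j}^\dagger$. We write $\Phi(i,j)$ for the propagator of this recursion from $j$ to $i$, so that $\Phi(n,0)=g_{n-1}\cdots g_0$, and $\gamma_1\ge\dots\ge\gamma_N$ for its Lyapunov exponents. We make three assumptions.

- **(A1)** $\|t_n\|$ and $\|t_n^{-1}\|$ have finite moments of all orders.
- **(A2)** Modulo scalar factors, some $\Phi(m,0)$ has an absolutely continuous law, and the closed semigroup generated by the support of $g_0$ contains $SL_N$.
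- **(A3)** $\gamma_k>0>\gamma_{k+1}$ for some $1\le k\le N-1$.

By (A2) the semigroup is Zariski dense modulo scalars, so the exponents are distinct [10]. Write $M^{-\dagger}=(M^\dagger)^{-1}$. If the $t_n$ themselves are independent and identically distributed, then $\Phi(n,0)^{-\dagger}$ is, up to end factors, a product of matrices distributed like the $g_j$. Hence $\gamma_\mu=-\gamma_{N+1-\mu}$, and (A3) holds for every even $N$, with $k=N/2$.

We now state the results. Let $r_\mu(M)$ be the distance of the $\mu$th column of $M$ from the span of the preceding columns. Let $u$ be an independent Haar-distributed unitary matrix (orthogonal for $\beta=1$). For $s\ge0$ define

$$\Lambda_+(s)=\lim_{n\to\infty}\frac1n\ln\mathbb E\,r_k(\Phi(n,0)u)^{-s},\qquad \Lambda_-(s)=\lim_{n\to\infty}\frac1n\ln\mathbb E\,r_{k+1}(\Phi(n,0)u)^{s}.\tag{3}$$

We show below that these limits exist, are convex, and are negative for small $s>0$. Let $\kappa_\pm$ be their positive zeros ($\infty$ if there is none), and put $\kappa=\min(\kappa_+,\kappa_-)$.

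**Theorem.** *Under (A1)–(A3) there is a constant $0<C<\infty$ such that, as $\varepsilon\downarrow0$,*

$$\mathcal N(\varepsilon)\sim C\times\begin{cases}\varepsilon^\kappa,&\kappa<\beta,\\ \varepsilon^\beta\ln(1/\varepsilon),&\kappa=\beta,\\ \varepsilon^\beta,&\kappa>\beta.\end{cases}\tag{4}$$

Call the disorder isotropic if the law of a cell is invariant under unitary conjugation. For isotropic disorder with $\beta=2\le\kappa$, we also obtain the amplitude:

$$C=\frac{k(N-k)}2\sum_\pm\frac{b_\pm}{1-e^{\Lambda_\pm(2)}}\quad(\kappa>2),\qquad C=\frac{k(N-k)}2\sum_{\pm:\ \kappa_\pm=2}\frac{b_\pm}{\Lambda_\pm'(2)}\quad(\kappa=2).\tag{5}$$

Here $b_+$ is the mean of $|t_0^{-1}v|^2$ for a uniformly random unit vector $v\in g_0^\dagger\mathbb C^k$, and $b_-$ is the mean of $|t_1^{-\dagger}v|^2$ for such a vector in $(g_0\mathbb C^k)^\perp$.

The theorem applies to the model of Ref. [3], which without staggering is

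$$t_n=\exp\big[w\big(X_n+\sqrt{\eta/N}\,\nu_n\big)\big].\tag{6}$$

Here $\nu_n$ is a Gaussian scalar and $X_n$ is the traceless part of a Gaussian matrix, all real components being independent and centered, with variance $1/2$. For even $N$ and any $w>0$, the three cases of Eq. (4) correspond to $\eta>\eta_c$, $\eta=\eta_c$, and $\eta<\eta_c$, for a threshold $\eta_c(w)$. For small $w$,

$$\eta_c=1-\frac{\beta Nw^2}8+O(w^4),\qquad \kappa=\frac{\beta N}{N-1+\eta}+O(w^2).\tag{7}$$

Thus Eq. (1) can hold for only one value of $\eta$. For $\beta=2$, $\eta>N+1$, and weak disorder, $\mathcal N(\varepsilon)/\varepsilon$ diverges and there is no pseudogap.

The idea of the proof is that the zero-energy Green function is large for one of two reasons. The solutions decaying to the left and to the right may almost match, which gives a probability tail with exponent $\beta$. Or a rare region may reverse the decay of one channel, which gives a tail with exponent $\kappa$. The two factors multiply, and a logarithm appears when their exponents coincide.

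Throughout, $x=1/\varepsilon$ and $\alpha=\min(\kappa,\beta)$. We put $f(x)=x^{-\alpha}$ if $\kappa\ne\beta$, and $f(x)=x^{-\beta}\ln(2+x)$ if $\kappa=\beta$. A random variable $Y$ is called *negligible* if $\mathbb P(|Y|>x)=o(f(x))$. Adding such a variable does not change a tail that is asymptotic to a multiple of $f$. The letters $K$ and $c$ denote positive constants that may change from line to line.

We begin by expressing $\mathcal N$ through quantities at zero energy. By Oseledets' theorem, the vectors at $j$ whose evolution decays to the left form a $k$-plane $U_j$. Those that decay to the right form a complementary subspace, which we write as $V_j^\perp$. The plane $U_j$ depends only on the cells with index below $j$ (the *left data* at $j$), and $V_j$ only on the others (the *right data*).

Let $P_j$ project onto $U_j$ along $V_j^\perp$. Then $\|P_j\|=\|1-P_j\|=1/\theta_j$, where $\theta_j$ is the smallest cosine of the principal angles between $U_j$ and $V_j$. We often omit the index $0$. The Green function

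$$G(i,j)=(1_{j<i}-P_i)\,\Phi(i,j+1)\,t_{2j+1}^{-1}\tag{8}$$

decays exponentially as $|j|\to\infty$, and satisfies $t_{2i+1}G(i+1,j)+t_{2i}^\dagger G(i,j)=\delta_{ij}$. Set $\Gamma(i,i')=\sum_jG(i,j)G(i',j)^\dagger$. Let $\Gamma_L$ be the restriction of $\Gamma$ to $L$ consecutive values of $i$, and $n_L(x)$ the mean number of its eigenvalues above $x^2$.

The positive eigenvalues of the corresponding chain of $2L-1$ sites are the singular values of its off-diagonal block $D$, of size $(L-1)N\times LN$. The equation for $G$ gives $D\Gamma_LD^\dagger=1$. So the compression of $\Gamma_L$ to $(\ker D)^\perp$, which has codimension $N$, is the inverse of $D^\dagger D$ on that space. By interlacing,

$$2\mathcal N(1/x)=\lim_{L\to\infty}n_L(x)/L.\tag{9}$$

Let $T_j:V_0\to V_j$ be the restriction of $\Phi(0,j)^\dagger$. The terms $j\ge0$ of $\Gamma(0,0)$ sum to $PS^+P^\dagger$, where $S^+$ is the positive operator on $V_0$ with quadratic form

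$$S^+(v)=\sum_{j\ge0}|t_{2j}^{-1}T_jv|^2 .\tag{10}$$

Put $R^+=(\operatorname{tr}S^+)^{1/2}$, and write $R_j^+$ for its translate to $j$.

The reflection $n\to-n$ replaces $g_j$ by $g_{-j-1}^{-1}$, preserves our assumptions, and exchanges $U$ with $V^\perp$. It also exchanges $\Lambda_+$ with $\Lambda_-$. Indeed, the law of $r_\mu(Mu)$ depends only on the singular values of $M$, and $1/r_\mu(M)$ equals $r_{N+1-\mu}$ of $M^{-\dagger}$ with its columns reversed. Every estimate below therefore has a mirror image, involving the reflected quantities $S^-$ and $R^-$.

Moments of these quantities are governed by transfer operators. Let $h$ be one of $g_0$, $g_0^{-1}$, $g_0^\dagger$, $g_0^{-\dagger}$, and let $\xi$ range over the flags of a given type. A *weight* $\chi(h,\xi)$ is a product of complex powers of $|\det h|$ and of the factors by which $h$ expands volumes in the subspaces of $\xi$. An example is the Jacobian $J(h,V)$ of the action on $k$-planes. On bounded Borel functions define

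$$\mathcal LF(\xi)=\mathbb E[\chi(h,\xi)F(h\xi)].$$

**Lemma 1.** *The operator $\mathcal L^m$ is compact, with values in the continuous functions. If $\chi>0$, the spectral radius $\lambda$ is an algebraically simple eigenvalue, with a strictly positive eigenfunction. Every continuous $F\ge0$ with $\mathcal LF\ge\lambda F$, or with $\mathcal LF\le\lambda F$, is a multiple of this eigenfunction.*

*Proof.* Weights are multiplicative along products. By (A2), $\mathcal L^m$ is an integral over $PGL_N$ against a density, into which we absorb the scalar factor. By (A1), this density can be replaced by a continuous one of compact support, with an arbitrarily small error in operator norm. For such a density, write $\xi=u\xi_0$ with $u$ unitary and substitute $h\to hu^{-1}$. This shows that the image of the unit ball is equicontinuous.

If $\chi>0$, the Krein-Rutman theorem gives a nonnegative eigenfunction for $\lambda$. Its zero set is closed and invariant under the support of $h$, hence empty by (A2). Conjugation by this eigenfunction makes $\mathcal L/\lambda$ a Markov operator, which has no Jordan block at $1$. The set where a subharmonic function is maximal, or a superharmonic one minimal, is again closed and invariant. Such functions are therefore constant. ∎

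Taking $\chi=1$ shows that the stationary law on $k$-planes is unique. The operator that propagates densities has a Jacobian as its weight and preserves integrals, so its spectral radius is $1$. Thus $V_0$ and $U_0$ have continuous, strictly positive densities $q_+$ and $q_-$.

Since $V_n$ is independent of the cells $0,\dots,n-1$, the density of $V_0$ given these cells is

$$p(V)=J(\Phi(0,n)^\dagger,V)\;q_+(\Phi(0,n)^\dagger V).\tag{11}$$

Conversely, given $V_0=V$, these cells have density $p(V)/q_+(V)$ relative to their original law. This defines the conditional law for every $V$, and we always use this version. By (A1), the norms of finitely many $t_n^{\pm1}$ have bounded conditional moments of all orders.

Let $\mathcal L_z$ act on pairs $(V,v)$, with $v$ a unit vector in $V$ modulo phase, using $h=g_0^{-\dagger}$ and the weight $J(h,V)|hv|^z$. Then $\mathbb E[|T_nv|^z\mid V_0]=\mathcal L_z^nq_+/q_+$. Lemma 1, applied to this operator and to its analog for $U_0$, gives

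$$\mathbb E\big[\|T_n\|^s\,\big|\,V_0\big]\asymp\mathbb E\big[\|\Phi(-n,0)|_{U_0}\|^s\,\big|\,U_0\big]\asymp e^{n\Lambda_+(s)}.\tag{12}$$

To identify the rate, note that each of the two maps is the inverse of a restriction $M|_E$. Here $M$ is a product of $n$ transfer matrices or its adjoint, and $E$ is an independent $k$-plane with density bounded above and below. The uniform average of $\|(M|_E)^{-1}\|^s$ depends only on the singular values of $M$. It is comparable to the average of $r_k(Mu)^{-s}$, because $1/r_k(Mu)=|(M|_E)^{-\dagger}u_k|$, where $u_k$ is the $k$th column of $u$ and $E$ is the span of the first $k$ columns.

So $\Lambda_+(s)$ is the logarithm of the spectral radius of $\mathcal L_s$. This defines it for all real $s$, and it is convex and analytic. Chebyshev's inequality gives $n^{-1}\ln|T_nv|\to\Lambda_+'(0)$ in probability, whence $\Lambda_+'(0)\le-\gamma_k<0$. Summing Eq. (12) over $n$ yields

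$$\mathbb E[(R^+)^s\mid V_0]\le K\qquad(0<s<\kappa_+).\tag{13}$$

We next find the tail produced by rare regions. The argument adapts the renewal theory of Kesten, Goldie, and Guivarc'h and Le Page [11] to an intermediate Lyapunov exponent. We use the following form of the Wiener-Ikehara theorem [12]. If $\mathbb EY^z$ is finite for $0<\operatorname{Re}z<a$, and $\mathbb EY^z-\mathcal A/(a-z)$ extends continuously to $\operatorname{Re}z=a$, then $\mathbb P(Y>x)\sim(\mathcal A/a)x^{-a}$. It follows from the standard form applied to $t\mapsto\mathbb E[Y^{a+1};Y\le e^t]$.

**Lemma 2.** *Suppose $\kappa_+\le\beta$.*

*(a) The two largest eigenvalues of $S^+$ satisfy $\mathbb E(\lambda_1\lambda_2)^{s/4}<\infty$ for some $s>\kappa_+$. (We set $\lambda_2=0$ if $k=1$.)*

*(b) Let $M$ be a nonzero random linear map on $V_0$, independent of the right data given $V_0$, with $\mathbb E[\|M\|^s\mid V_0]\le K$ for some $s>\kappa_+$. Then, for some $\mathcal A>0$,*

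$$\mathbb P(\operatorname{tr}MS^+M^\dagger>x^2)\sim(\mathcal A/\kappa_+)\,x^{-\kappa_+}.\tag{14}$$

*Proof.* (a) Let $k\ge2$. Apply the Cauchy-Binet formula to Eq. (10), and group the pairs of terms by their smaller index. This gives

$$\lambda_1\lambda_2\le N\sum_j\|{\wedge^2T_j}\|^2\,\|t_{2j}^{-1}\|^2\,(R_j^+)^2 .$$

By Eq. (13), it suffices to show that $\mathbb E\|{\wedge^2T_j}\|^{s/2}$ decays exponentially for some $s$ slightly above $\kappa_+$.

Consider flags consisting of a line, a 2-plane, and $V$. Let $\chi_1$ be the expansion factor of the line and $\chi_1\chi_2$ that of the 2-plane. Let $e^{\Lambda(a,b)}$ be the spectral radius for the weight $J\chi_1^a\chi_2^b$. The rate that we need is $\Lambda(s/2,s/2)$, which is continuous in $s$.

At $s=\kappa_+$ we have $\Lambda(s,0)=0$. We also have $\Lambda(0,s)\le0$, since $\chi_2$ is at most the norm of the matrix restricted to $V$. By the Cauchy-Schwarz inequality, $\Lambda(s/2,s/2)\le\Lambda(0,s)/2\le0$.

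Suppose that equality holds throughout, and let $F_1,F_2$ be the eigenfunctions for $(s,0)$ and $(0,s)$. By Lemma 1, $\sqrt{F_1F_2}$ is the eigenfunction for $(s/2,s/2)$. The case of equality in the Cauchy-Schwarz inequality then gives

$$(\chi_1/\chi_2)^s(H,\xi)\,(F_1/F_2)(H\xi)=(F_1/F_2)(\xi)$$

for every product $H$ of matrices in the support of $h$. Since $\chi_1/\chi_2$ is unaffected by scalar factors, (A2) makes it bounded on $SL_N$, which is false. Hence the rate is negative at $\kappa_+$, and also slightly above it.

(b) Put $F_z(V,v)=q_+(V)\,\mathbb E[S^+(v)^{z/2}\mid V_0=V]$, and $a=|t_0^{-1}v|^2$. Separating the first term of Eq. (10) gives $F_z=\mathcal L_zF_z+Q_z$, with

$$Q_z=q_+(V)\,\mathbb E\big[S^+(v)^{z/2}-(S^+(v)-a)^{z/2}\,\big|\,V_0=V\big].$$

The integrand is bounded by $K_z\,a\,S^+(v)^{\operatorname{Re}z/2-1}$, and $a\le S^+(v)$. By Eq. (13), $Q_z$ is analytic in the supremum norm for $0<\operatorname{Re}z<\kappa_++2$.

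The operator $1-\mathcal L_z$ is invertible for $0<\operatorname{Re}z<\kappa_+$. If it is not invertible at $z=\kappa_++i\tau$, then $\mathcal L_z$ has a continuous fixed function. By Lemma 1, the modulus of this function is the positive eigenfunction of $\mathcal L_{\kappa_+}$. Its phase $\vartheta$ must then satisfy $|Hv|^{i\tau}\vartheta(H\xi)/\vartheta(\xi)=1$ for all products $H$ as above. By (A2), the left side is independent of $\xi=(V,v)$ for every $H\in SL_N$. Diagonal matrices acting on coordinate flags force $\tau=0$.

Consequently $F_z$ continues across the line $\operatorname{Re}z=\kappa_+$, and its only singularity on that line is the simple pole

$$F_z\simeq\frac{\Pi Q_{\kappa_+}}{\Lambda_+'(\kappa_+)\,(\kappa_+-z)},\tag{15}$$

where $\Pi$ is the leading spectral projector of $\mathcal L_{\kappa_+}$. The numerator is strictly positive because $Q_{\kappa_+}>0$. For an independent standard Gaussian vector $\zeta$, the function $\mathbb E\,S^+(M^\dagger\zeta)^{z/2}$ inherits this continuation and a pole with positive coefficient.

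Let $y_1\ge y_2\ge\cdots$ be the eigenvalues of $MS^+M^\dagger$, so that $S^+(M^\dagger\zeta)$ is distributed as $\sum y_i|\zeta_i|^2$. For $0\le b'\le b$ and $0<\operatorname{Re}z\le4$,

$$|b^{z/2}-b'^{\,z/2}|\le K_z\,[b(b-b')]^{\operatorname{Re}z/4}.$$

Compare both $\sum y_i|\zeta_i|^2$ and $\sum y_i$ with their first terms. It follows that the $\zeta$-average of $S^+(M^\dagger\zeta)^{z/2}$ differs from $\mathbb E|\zeta_1|^z\,(\sum y_i)^{z/2}$ by at most $K_z(y_1y_2)^{\operatorname{Re}z/4}$. Since $y_i\le\|M\|^2\lambda_i$, part (a) shows that the mean of this difference is analytic beyond the line. The factor $\mathbb E|\zeta_1|^z$ has no zeros, and the Wiener-Ikehara theorem gives Eq. (14). ∎

We turn to the second mechanism, the near matching of solutions. For fixed $V$ and uniformly distributed $U$, the $d=\min(k,N-k)$ nontrivial principal cosines $c_a$ have the Jacobi density [13]

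$$\text{const}\times\prod_{a<b}|c_a^2-c_b^2|^\beta\,\prod_ac_a^{\beta-1}(1-c_a^2)^{\beta(N-2d+1)/2-1}.\tag{16}$$

Hence $\mathbb P(\theta<t)\le Kt^\beta$. The second smallest cosine $\theta'$ (set to $1$ if $d=1$) has $\mathbb P(\theta'<t)\le Kt^{4\beta}$. If $\hat u\in U$ and $\hat v\in V$ are the principal vectors belonging to $\theta$, the singular value decomposition of $P$ reads

$$P=\hat u\hat v^\dagger/\theta+O(1/\theta').\tag{17}$$

Let $p$ and $Y$ be continuous nonnegative functions of $(U,V,\hat u,\hat v)$ that do not depend on the phases of the vectors. Parametrize $U$ by the $c_a$ and a Haar element of the stabilizer of $V$. Equation (16) then gives

$$\lim_{t\to0}\,t^{-\beta}\int p\,1_{\theta<tY}\,dU=\int p\,Y^\beta\,d\sigma_V,\tag{18}$$

where $\sigma_V$ is a finite, nonzero, unitarily covariant measure on the configurations with $\theta=0$. By uniform continuity, the limit is uniform in $V$ and in any further compact parameter on which $Y$ depends continuously. The expression under the limit is bounded by $K\sup p\,\sup Y^\beta$. For $\beta=2$, rescaling the variables $1-c_a^2$ gives $\mathbb P(\theta>t)=(1-t^2)^{k(N-k)}$, so $\sigma_V$ has mass $k(N-k)$.

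One estimate combines the two mechanisms. From now on fix $s\in(\alpha,2\alpha)$, with $s<\beta$ if $\kappa<\beta$. Note that $s\neq\beta$ and $s/2<\kappa$. Let $A\ge0$ be a function of the left data with $\mathbb E[A^s\mid U_0]\le\delta^s$, and let $B\ge0$ be a function of the right data. Condition on $U_0$ and the right data, apply Markov's inequality to $A$, and integrate over $U_0$ using $\mathbb P(\theta<t)\le Kt^\beta$. The result is

$$\mathbb P(AB/\theta>x)\le K\,\mathbb E\min(1,\delta B/x)^{\min(s,\beta)}.\tag{19}$$

This has three consequences.

- **(i)** The right side is at most $K(\delta/x)^\alpha\,\mathbb EB^\alpha$.
- **(ii)** For $B=R^+$ it is at most $Kf(x/\delta)$, for all $x>0$. If $\kappa_+=\alpha$ this follows from Eq. (14) with $M=1$, and otherwise from (i) and Eq. (13).
- **(iii)** If $\kappa\le\beta$ and $B$ has a finite moment of order above $\alpha$, then $AB/\theta$ is negligible.

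We can now solve the problem for a block of fixed length.

**Lemma 3.** *For each $L$, the square root of the second eigenvalue of $\Gamma_L$ is negligible, and $n_L(x)\sim C_Lf(x)$ with $0<C_L<\infty$.*

*Proof.* Place the block at $-L<i\le0$, and let $\Psi$ be the column of the matrices $\Phi(i,0)$. It depends on finitely many cells of the left data.

*Case $\kappa>\beta$.* The eigenvalues of $\Gamma_L$ are the squared singular values of the rows $-L<i\le0$ of $G$. First keep only the columns $-n\le j<n$, with $n\ge L$. Let $\Xi$ be the row of the corresponding matrices $\Phi(0,j+1)t_{2j+1}^{-1}$. By Eqs. (8) and (17), the truncated matrix equals

$$-\theta^{-1}(\Psi\hat u)(\Xi^\dagger\hat v)^\dagger$$

plus an error with a finite moment of order $2\beta$. So its second singular value is negligible.

Given the cells $-n,\dots,n-1$, the pair $(U_0,V_0)$ has a continuous positive density $p$, by Eq. (11) and its mirror image. Equation (18) and dominated convergence show that the largest singular value has the tail $C_{L,n}x^{-\beta}(1+o(1))$, with

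$$C_{L,n}=\mathbb E\int dV\int p\,|\Psi\hat u|^\beta\,|\Xi^\dagger\hat v|^\beta\,d\sigma_V>0.\tag{20}$$

The omitted columns $j\ge n$ have norm at most $\|\Psi\|\,\|T_n\|R_n^+/\theta$. By (i) and Eqs. (12) and (13), their tail is at most $Ke^{n\Lambda_+(\beta)}x^{-\beta}$. The columns $j<-n$ obey the mirror estimate. Since $\Lambda_\pm(\beta)<0$, we may let $x\to\infty$ and then $n\to\infty$. This proves the lemma with $C_L=\lim_nC_{L,n}$. The limit is positive because adding columns cannot decrease singular values.

*Case $\kappa\le\beta$.* Write $\Gamma_L=\Gamma_++\Gamma_-+\Gamma_0$, where the three parts collect the terms $j\ge0$, $j\le-L$, and $-L<j<0$. Reflection about the center of the block exchanges $\Gamma_+$ and $\Gamma_-$. Let $Z_+^2$, $Z_-^2$, $Z_0^2$ be the three traces. Then

$$\Gamma_+=\Psi PS^+P^\dagger\Psi^\dagger,\qquad Z_\pm\le\|\Psi\|R^\pm/\theta .$$

By (iii), the following variables are negligible:

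- $Z_0$, which is at most $1/\theta$ times a polynomial in the norms of finitely many $t_n^{\pm1}$ from the left data;
- $\min(Z_+,Z_-)$, by the choice $A=\|\Psi\|\sqrt{R^-}$ and $B=\sqrt{R^+}$;
- $Z_+$ itself if $\kappa_+>\kappa$, by Eq. (13);
- the square root of the second eigenvalue of $\Gamma_+$ if $\kappa_+=\kappa$, by the choice $B=\sqrt{\lambda_2}$ and Lemma 2(a).

With their mirror images, these facts and Weyl's inequalities show that the second eigenvalue of $\Gamma_L$ has a negligible square root. They also show that the square root of the first differs negligibly from $\max(Z_+,Z_-)$, and that the tails of $Z_+$ and $Z_-$ add. It remains to find the tail of $Z_+$ when $\kappa_+=\kappa$.

If $\kappa<\beta$, Lemma 2(b) applies with $M=\Psi P$, whose conditional moments are bounded for all orders below $\beta$.

If $\kappa=\beta$, Eq. (17) gives

$$Z_+=\theta^{-1}|\Psi\hat u|\,S^+(\hat v)^{1/2}+O(\|\Psi\|R^+/\theta').$$

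Given the right data, $\|\Psi\|/\theta'$ has a bounded moment of order $2\beta$. The error therefore has tail at most $K\,\mathbb E\min(1,R^+/x)^{2\beta}=O(x^{-\beta})$, and is negligible.

For the main term, condition on the right data and on the cells in $\Psi$, so that $U_0$ has a continuous density $p$. Apply Eq. (18) with $S^+/(R^+)^2$ as a compact parameter, and then average over those cells. As $R^+/x\to0$, the probability that the main term exceeds $x$, given the right data, is uniformly

$$x^{-\beta}\big[\varphi+o\big((R^+)^\beta\big)\big],\qquad \varphi=\mathbb E_\Psi\int p\,|\Psi\hat u|^\beta\,S^+(\hat v)^{\beta/2}\,d\sigma_{V_0}.\tag{21}$$

The measure against which $S^+(\hat v)^{\beta/2}$ is integrated depends only on $V_0$, and its mass is positive and bounded. Draw $\hat v$ from the normalized measure and multiply it by the $\beta$th root of the mass. This gives a bounded random vector $y\in V_0$ for which $\varphi$ is the conditional mean of $S^+(y)^{\beta/2}$. Lemma 2(b) with $M=y^\dagger$ yields

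$$\mathbb E\big[S^+(y)^{\beta/2};\,S^+(y)\le x^2\big]\sim\mathcal A\ln x.$$

Fix a small $\delta>0$. Since $R^+$ and $S^+(y)^{1/2}$ both have tails $O(x^{-\beta})$, replacing the cutoff by $R^+\le\delta x$ changes the left side by $O_\delta(1)$. Moreover, $\mathbb E[(R^+)^\beta;R^+\le x]=O(\ln x)$ and $\mathbb P(R^+>\delta x)=O_\delta(x^{-\beta})$. We average Eq. (21) over $R^+\le\delta x$, and let $x\to\infty$ and then $\delta\to0$. This gives $\mathbb P(Z_+>x)\sim\mathcal A\,x^{-\beta}\ln x$. ∎

To finish, we must interchange the limits $x\to\infty$ and $L\to\infty$ in Eq. (9). As in the theory of extremes of stationary sequences [14], this requires that large values do not cluster over long distances. We claim that, for all $x>0$,

$$\mathbb P(\|\Gamma(0,n)\|>x^2)\le Ke^{-c|n|}f(x).\tag{22}$$

Let $n>0$, and split the sum over $j$ that defines $\Gamma(0,n)$. For $j\ge n$ we have $G(0,j)=\Phi(0,n)G(n,j)$, and $G(n,j)$ has range in $U_n$. These terms together have norm at most $(AR_n^+/\theta_n)^2$, with $A=\|\Phi(0,n)|_{U_n}\|^{1/2}$. Since $\Lambda_+(s/2)<0$, Eq. (12) allows $\delta=Ke^{-cn}$ in (ii). The terms $j<0$ obey the mirror estimate.

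A single term with $0\le j<n$ has norm at most $(AB/\theta_{j+1})^2$, where now

$$A=\|t_{2j+1}^{-1}\|\;\|\Phi(0,j+1)|_{U_{j+1}}\|^{1/2},\qquad B=\|\Phi(n,j+1)|_{V_{j+1}^\perp}\|^{1/2}.$$

Hölder's inequality, Eq. (12), and its mirror image give $\delta\le Ke^{-cj}$ and $\mathbb EB^\alpha\le Ke^{-c(n-j)}$. So (i) bounds the tail of this term by $Ke^{-cn}x^{-\alpha}$. A union bound over the $n+2$ contributions costs only a power of $n$, which proves Eq. (22).

A further union bound, with thresholds $x^2/4n^2$, shows that $\Sigma_\ell=\sum_{|n|\ge\ell}\|\Gamma(0,n)\|$ satisfies

$$\mathbb P(\Sigma_\ell>x^2)\le Ke^{-c\ell}f(x),\qquad \ell\ge1.\tag{23}$$

Cut a long interval into blocks of length $L$, and let $\Gamma'$ be the part of $\Gamma$ that connects different blocks. Fix $0<\delta<1$, and call $i$ bad if $\sum_{i'}\|\Gamma'(i,i')\|>\delta x^2$. By Eq. (23), the mean number of bad indices per block is at most $K_\delta f(x)$, independently of $L$.

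After the bad rows and columns are deleted, Schur's test bounds the norm of $\Gamma'$ by $\delta x^2$. So $\Gamma'$ has at most $N$ eigenvalues above $\delta x^2$ per bad index, and likewise below $-\delta x^2$. Weyl's inequalities and Eq. (9) give

$$n_L(x\sqrt{1+\delta})-K_\delta f(x)\le2L\,\mathcal N(1/x)\le n_L(x\sqrt{1-\delta})+K_\delta f(x).$$

Divide by $2Lf(x)$ and use Lemma 3. Letting $x\to\infty$, then $L\to\infty$, and then $\delta\to0$ shows that $\mathcal N(1/x)/f(x)$ converges to the finite limit $C=\lim_LC_L/2L$.

To see that $C>0$, restrict $\Gamma$ to every $\ell$th index, which can only reduce the number of eigenvalues above $x^2$. The same argument with blocks of length one gives

$$2\ell\,\mathcal N(1/x)\ge n_1(\sqrt2\,x)-N\,\mathbb P(\Sigma_\ell>x^2).$$

For large fixed $\ell$, the right side is eventually at least a positive multiple of $f(x)$. This completes the proof of Eq. (4).

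The amplitude simplifies when $\alpha=2$. Put $Y_i=\operatorname{tr}\Gamma(i,i)$ and $Y=\operatorname{tr}\Gamma_L=\sum_iY_i$. By Lemma 3, $\mathbb E\min(Y,x^2)\sim C_L\int_1^{x^2}f(\sqrt t)\,dt$, which is much larger than $x^2f(x)$. On the other hand,

$$0\le\sum_i\min(Y_i,x^2)-\min(Y,x^2)\le Lx^2\,1_{Y>x^2}.$$

Taking means gives $C_L=LC_1$, so that $C=C_1/2$.

For isotropic disorder, $q_\pm=1$, the leading eigenfunction of $\mathcal L_s$ is constant, and $Q_2=b_+$. If $\kappa>2$, then $F_2=b_+/(1-e^{\Lambda_+(2)})$. At $\theta=0$, the quantity $|\Xi^\dagger\hat v|^2$ in Eq. (20) is the truncation of $S^+(\hat v)+S^-(\hat v)$, which gives the first part of Eq. (5). If $\kappa_+=2$, then $|y|^2=k(N-k)$ for $L=1$, and Eq. (15) gives $\mathcal A=k(N-k)b_+/\Lambda_+'(2)$. Adding the mirror contribution gives the second part.

We now apply the theorem to the model (6) with $N=2k$. Assumption (A1) is clear, and (A2) holds because the exponential map is analytic and locally invertible at $0$.

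For isotropic matrices, successive QR decompositions show that $r_\mu$ of a product is a product of independent factors [15]. The law of $e^{wX}$ is isotropic and invariant under $g\to g^{-\dagger}$. Therefore

$$\Lambda_\pm(s)=\lambda_w(s)+\frac{\eta w^2s^2}{2N},\qquad \lambda_w(s)=2\ln\mathbb E\,r_k(e^{wX})^{-s},\tag{24}$$

where $s$ is again arbitrary. The sign of $\Lambda_\pm(\beta)$ selects the case in Eq. (4). The threshold is thus $\eta_c=-2N\lambda_w(\beta)/(\beta w)^2$.

The function $\lambda_w$ is smooth and even in $w$. For $g=e^{wX}$, the product $(r_1\cdots r_\mu)^2$ is the leading $\mu\times\mu$ minor of $g^\dagger g$. Expanding it gives $\mathbb E\ln(r_1\cdots r_\mu)=\beta w^2\mu(N-\mu)/4+O(w^4)$. To first order, $\ln r_k=w\operatorname{Re}X_{kk}$. Hence $\lambda_w=w^2\omega+O(w^4)$, with

$$\omega(s)=\tfrac12\big[(1-1/N)s^2-\beta s\big].$$

For the next order, write $X=\sum_ax_aX_a$, with independent standard Gaussians $x_a$ and with each $X_a$ Hermitian or anti-Hermitian. Let the $X_a$ act on $F=r_k^{-s}$ as generators of left multiplication. The anti-Hermitian ones annihilate $F$. By isotropy, $\Omega=\sum_aX_a^2$ satisfies $\Omega F=\omega F$. Wick's theorem and reordering give

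$$\mathbb EX^4=3\Omega^2-2\sum_{a,b}[X_a,[X_a,X_b]]\,X_b-\frac32\sum_{a,b}[X_a,X_b]^2 .$$

On traceless Hermitian matrices, $\sum_a\operatorname{ad}^2X_a$ equals $\beta N/2$ when summed over the Hermitian $X_a$, and $-\beta N/2$ when summed over the anti-Hermitian ones. So the first double sum annihilates $F$. In the second only mixed pairs contribute, and they give $\beta N\omega F$. It follows that

$$\lambda_w(s)=w^2\omega(s)\,(1-\beta Nw^2/8)+O(w^6),$$

which proves Eq. (7). Even $\eta=1$ lies slightly inside the Griffiths regime for small $w>0$, with $\kappa=\beta-\beta^2w^2/8+O(w^4)$.

The theorem also covers the two models simulated in Ref. [3], for every even width $N$. These are square-lattice strips with open sides, whose independent hopping amplitudes are either uniform on $[1/2,3/2]$ or uniformly distributed phases (the random flux model).

Grouping the sites of each sublattice over two adjacent columns gives Eq. (2), with bounded and boundedly invertible $t_n$. The matrix $g_0$ is a product of updates $\pi_\mu$, first over the rows of one parity and then over those of the other. Each update replaces the component $\phi_\mu$ by $-(a_1\phi_{\mu-1}+a_2\phi_\mu+a_3\phi_{\mu+1})/a_4$, where the $a_i$ are four independent amplitudes and $\phi_0=\phi_{N+1}=0$.

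In the clean strip, after a sign change on alternate rows, $\pi_\mu$ transposes the differences $\phi_\mu-\phi_{\mu-1}$ and $\phi_{\mu+1}-\phi_\mu$. So the clean matrix $\bar g$ has finite order, and $\bar g^{-1}$ lies in the semigroup. Let $E_{\mu\nu}$ denote the matrix units. When one transverse amplitude is varied, $g\bar g^{-1}$ or $\bar g^{-1}g$ yields every matrix $1+zE_{\mu,\mu\pm1}$ with small $z$. For random flux we also conjugate by diagonal unitaries, which preserve the support.

These elementary matrices generate $SL_N$. By Baire's theorem, their products of some fixed length fill an open set. By Sard's theorem, the analytic map from the amplitudes to some $\Phi(m,0)$ modulo scalars then has full rank somewhere, hence almost everywhere. This proves (A2). Since $\pi_\mu^{-1}$ has the law of $\pi_\mu$, the Lyapunov spectrum is symmetric, and (A3) holds as well.

For the random flux ladder, $N=2$, the regime can be determined exactly. Here $|\det g_0|=1$, so $r_2=1/r_1$. The average of $|Mv|^{-4}$ over unit vectors in $\mathbb C^2$ is $|\det M|^{-2}$, which gives $\kappa=4$. Hence $\mathcal N\sim C\varepsilon^2$ at full disorder strength, in agreement with the exception noticed in Ref. [3] for weak disorder.

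We close by comparing the amplitude with the exact weak-disorder solution of Ref. [5]. For the model (6) with $\beta=2$ and $w\to0$, we have $b_\pm\to1$. At fixed $\eta<1$, Eq. (5) gives $C\simeq N^3/[8(1-\eta)w^2]$, which diverges as the threshold is approached. At $\eta=\eta_c$ we have $\Lambda_\pm'(2)\simeq w^2$, so that $C\simeq N^2/4w^2$. Reference [5] finds $\rho=\pi\nu_0\,\varepsilon\tau|\ln\varepsilon\tau|$, where in the present units $\nu_0=N/2\pi$ and $\tau=N/w^2$. Integration gives the same amplitude. That solution thus describes the weak-disorder endpoint of the line $\eta=\eta_c(w)$.

Equation (4) determines $\rho$ averaged over windows $[\varepsilon,(1+\delta)\varepsilon]$; we have not proved pointwise asymptotics. Nor have we determined the sign of $\kappa-\beta$ for the lattice strips other than the flux ladder. The critical case of a vanishing Lyapunov exponent, which includes odd $N$ without staggering, lies outside (A3).

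---

[1] F. J. Dyson, Phys. Rev. **92**, 1331 (1953); T. P. Eggarter and R. Riedinger, Phys. Rev. B **18**, 569 (1978).

[2] P. W. Brouwer, C. Mudry, B. D. Simons, and A. Altland, Phys. Rev. Lett. **81**, 862 (1998).

[3] P. W. Brouwer, C. Mudry, and A. Furusaki, Phys. Rev. Lett. **84**, 2913 (2000); cond-mat/9904200.

[4] P. W. Brouwer, C. Mudry, and A. Furusaki, cond-mat/9904201.

[5] M. Titov, P. W. Brouwer, A. Furusaki, and C. Mudry, Phys. Rev. B **63**, 235318 (2001).

[6] A. Grabsch and C. Texier, arXiv:1506.05322.

[7] O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **63**, 224204 (2001); I. A. Gruzberg, N. Read, and S. Vishveshwara, cond-mat/0412413.

[8] M. Bocquet and J. T. Chalker, cond-mat/0210695.

[9] M. Kotowski and B. Virág, Commun. Math. Phys. **352**, 905 (2017); F. Dorsch and H. Schulz-Baldes, arXiv:1907.11492; J. De Moor, C. Sadel, and H. Schulz-Baldes, arXiv:2303.09816.

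[10] I. Ya. Goldsheid and G. A. Margulis, Russ. Math. Surv. **44**(5), 11 (1989); Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups* (Springer, 2016).

[11] H. Kesten, Acta Math. **131**, 207 (1973); C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991); Y. Guivarc'h and É. Le Page, arXiv:1204.6004.

[12] J. Korevaar, *Tauberian Theory* (Springer, 2004), Chap. III.

[13] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010), Chap. 3.

[14] R. A. Davis and T. Hsing, Ann. Probab. **23**, 879 (1995).

[15] C. M. Newman, Commun. Math. Phys. **103**, 121 (1986).
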